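\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\begin{document}

\title{\textbf{Winnowing Is Not Optimal:\\
Semiconstrained Local Sampling Schemes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local sampling scheme picks one position from every window of $w$
consecutive hash values, looking at that window alone, and tries to pick
few distinct positions overall. Winnowing, also called the random
minimizer, has density $2/(w+1)$. Schleimer, Wilkerson, and Aiken proved
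in 2003 that no local scheme goes below $1.5/(w+1)$, and left open whether
winnowing is optimal. It is known to be optimal among forward schemes,
whose choice never moves backward. We regard a backward step as the
offending pattern of a semiconstrained system, and allow it at a small
frequency.

We show that any positive frequency suffices to beat winnowing, for every
$w\geq 3$, and that the gain persists as $w$ grows. The optimal density is
$(\gamma+o(1))/w$, where the constant $\gamma$ is the same for hash values
and for every finite alphabet, and $1.5012<\gamma<2-4\cdot10^{-8}$. Thus
neither of the two classical bounds is asymptotically tight, and the lower
bound for forward schemes does not extend to local schemes.
\end{abstract}

\section{Introduction}

Long strings are often compared through a small sample of their
substrings. For this to work, any two strings that share a long enough
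segment must sample a common position inside it. The standard solution is
a \emph{local scheme}: hash all the substrings of length $k$, and let every
window of $w$ consecutive hashes choose one of its positions by a rule that
sees only that window. The best-known rule chooses the smallest hash. It
was introduced for document fingerprinting under the name \emph{winnowing}
\cite{SchWilAik03}, and for biological sequences under the name
\emph{minimizers} \cite{Rob04}.

The cost of a scheme is its \emph{density}, the fraction of positions
chosen by at least one window. On independent uniform hashes, winnowing has
density $2/(w+1)$. Schleimer, Wilkerson, and Aiken \cite{SchWilAik03}
proved that every local scheme has density at least $1.5/(w+1)$, and left
the gap open.

A scheme is called \emph{forward} if the chosen position never moves left
as the window slides right \cite{MarDeBKin18}. Winnowing is forward, and
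for this class the gap was closed by Kille \emph{et al.} \cite{Kil25}, who
proved the lower bound $2/(w+1)$. Whether general local schemes obey the
same bound, even asymptotically, has remained open (see
\cite{MarDeBKin18,ZheKinMar21,Kil25} for discussions).

In this paper we show that they do not. We state this in the language of the
semiconstrained systems of Elishco, Meyerovitch, and Schwartz
\cite{EliMeySch16}: a pattern that is usually forbidden is permitted at a
prescribed low frequency, and the resulting gain is estimated by counting
rare occurrences. Here the offending pattern is a backward step, so forward
schemes are the fully-constrained case. As in \cite{EliMeySch16}, the
statistics of windows may be viewed as a circulation on a De Bruijn graph.
The short cycles of this circulation explain the forward bound, and they
also show how to get around it.

Informally, the mechanism is the following. Suppose three very small hashes
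lie close together. The outer two will be chosen in any case, and we would
like to skip the middle one. If the string is closed up into a cycle of
length $w+1$, no rule skips it with probability above $1/3$, which is what
winnowing achieves. On the cycle, however, the stretch before the three
hashes and the stretch after them are the same, while in a real string they
are independent. We design a rule that attains $1/3$ on the cycle, and
whose two requirements on this stretch are negatively correlated. On a real
string it therefore does better than $1/3$. Its only backward steps occur
when a third small hash enters the window.

Our first contribution is this construction. It shows that winnowing is
optimal among local schemes if and only if $w\leq 2$, and that it is not
asymptotically optimal either.

Our second contribution concerns the optimal density $d_w$ itself. We prove
that $wd_w$ tends to a limit $\gamma$, that the same limit governs strings
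over any finite alphabet when $k=o(w)$, and that
\[1.5012<\gamma<2-4\cdot 10^{-8}.\]
To the best of our knowledge, these are the first improvements of either
constant of \cite{SchWilAik03}. Both margins are small, and we do not
determine $\gamma$. What we settle is that neither classical constant is
the answer.

Let us place these results among earlier ones. Schemes with density below
$2/w$ by a constant factor are known over finite alphabets when $k$ is
comparable to $w$ or larger \cite{MarDeBKin18,ZheKinMar20,GroPib24}. They
use the $k-1$ extra letters that a window sees, and they are forward. By
\cite{Kil25}, no forward scheme can do this when $k=o(w)$. Computer
searches with very small parameters have found local schemes slightly
sparser than all forward ones \cite{MarDeBKin18,Kil25}, but as far as we
know, none below the forward lower bound.

Several of our tools are borrowed. The cycle argument of
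Lemma~\ref{lem:cycle} is that of \cite{Kil25}, applied to longer steps. Our
lower bound starts from the comparison of two disjoint windows in
\cite{SchWilAik03}. The passage from letters to hashes of short substrings
is standard \cite{ZheKinMar20,GroPib24}. The hope of exceeding $1/3$ was
suggested by the work of Trotter and Winkler on shift graphs
\cite{TroWin98}, where this value is optimal for functions of two
consecutive variables but not for functions of more.

Section~\ref{sec:defs} contains the definitions and the cycle argument.
Section~\ref{sec:limit} shows that $\gamma$ exists and does not depend on
the alphabet. In Section~\ref{sec:bounds} we derive the two bounds on
$\gamma$. The scheme behind the upper bound is built and analyzed in
Section~\ref{sec:scheme}, and Section~\ref{sec:conc} lists what remains
open.

\section{Preliminaries}
\label{sec:defs}

Write $[w]=\{0,1,\dots,w-1\}$. Let $U=(U_i)_{i\in\Z}$ be independent random
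variables, uniform on $[0,1]$, which we call \emph{hashes}. \emph{Window
$t$} consists of the positions $t,t+1,\dots,t+w-1$.

\begin{definition}
A \emph{local scheme} with window length $w$ is a Borel map
$f:[0,1]^w\to[w]$. Window $t$ \emph{chooses} the position
\[S_t=t+f(U_t,\dots,U_{t+w-1}).\]
The \emph{sample} is $\cP=\{S_t:t\in\Z\}$, and the \emph{density} of $f$ is
$d(f)=\Pr[0\in\cP]$. We write $d_w$ for the infimum of $d(f)$ over all
local schemes with window length $w$.
\end{definition}

Every window meets $\cP$, so the indicator of $\cP$ is a $(0,w-1)$-RLL
sequence. The semiconstraint we need is placed on the sequence of choices.

\begin{definition}
The \emph{backward frequency} of $f$ is $\beta(f)=\Pr[S_1<S_0]$. For
$p\geq0$, we say that $f$ is \emph{$p$-semiconstrained} if
$\beta(f)\leq p/w$, and we write $d_w(p)$ for the infimum of the densities
of such schemes. A $0$-semiconstrained scheme is called \emph{forward}.
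\end{definition}

\begin{example}
Winnowing chooses the leftmost smallest hash of the window. It is forward,
so its density equals $\Pr[S_1\neq S_0]$. This is the probability that the
smallest of $U_0,\dots,U_w$ is the first or the last, namely $2/(w+1)$.
\end{example}

The uniform distribution on tuples of a given length is a circulation on a
De Bruijn graph, and it splits into the cycles formed by the rotations of a
tuple. The next lemma counts forward steps along these cycles.

\begin{lemma}
\label{lem:cycle}
If $h\geq1$ divides $w$, then every local scheme satisfies
\[\Pr[S_h>S_0]\geq\frac{2h}{w+h}.\]
\end{lemma}

\begin{IEEEproof}
Apply the scheme to the sequence of period $w+h$ that repeats
$U_0,\dots,U_{w+h-1}$, and call its choices $\tilde S_t$. Windows $t$ and
$t+h$ together cover $w+h$ positions, so $\tilde S_{t+h}-\tilde S_t$ has
the same distribution as $S_h-S_0$. The $(w+h)/h$ increments
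\[\tilde S_{(i+1)h}-\tilde S_{ih},\qquad 0\leq i\leq w/h,\]
add up to $w+h$, and each is at most $w+h-1$. Hence at least two of them
are positive. Taking expectations gives the claim.
\end{IEEEproof}

For integers $i\leq j$ put $N(i,j)=|\cP\cap(i,j]|$ and $N(j,i)=-N(i,j)$.
Suppose $Z_t=t+g\bigl((U_{t+i})_{i\in\Z}\bigr)$, where $g$ is bounded,
measurable, and integer valued. Then
$N(Z_0,Z_h)=N(0,h)+N(h,Z_h)-N(0,Z_0)$, and the last two terms have the same
mean by stationarity. Therefore
\begin{equation}
\label{eq:mean}
E[N(Z_0,Z_h)]=h\,d(f).
\end{equation}
We shall apply this to $S_t$, and to its two nondecreasing envelopes
\[S_t^+=\max_{s\leq t}S_s,\qquad S_t^-=\min_{s\geq t}S_s.\]
Both belong to $\cP$, and $t\leq S_t^-\leq S_t\leq S_t^+\leq t+w-1$.

\begin{lemma}
\label{lem:env}
If $h\geq1$ divides $w$, then both $\Pr[S_0^+>S_0]$ and $\Pr[S_0^-<S_0]$
are at least
\[\frac{2h}{w+h}-h\,d(f).\]
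\end{lemma}

\begin{IEEEproof}
The variable $N(S_0^+,S_h^+)$ is nonnegative, and it is at least $1$ when
$S_h^+>S_0^+$. By \eqref{eq:mean}, $\Pr[S_h^+>S_0^+]\leq h\,d(f)$. The same
holds for $S^-$.

If $S_h>S_0$, then $S_0^+>S_0$ or $S_h^+>S_0^+$. Likewise, if $S_h>S_0$,
then $S_h^-<S_h$ or $S_h^->S_0^-$. Now apply Lemma~\ref{lem:cycle} and
stationarity.
\end{IEEEproof}

For a forward scheme $S_0^+=S_0$ almost surely. Taking $h=1$ recovers the
known optimality of winnowing in this class.

\begin{corollary}[\cite{Kil25}]
\label{cor:forward}
For all $w\geq1$ we have $d_w(0)=2/(w+1)$.
\end{corollary}

\section{The Existence of the Limit and\\ Its Independence of the Alphabet}
\label{sec:limit}

We first show that the asymptotic problem is described by a single
constant.

\begin{theorem}
\label{th:limit}
The limit $\gamma=\lim_{w\to\infty}wd_w$ exists and equals $\sup_w wd_w$.
\end{theorem}

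\begin{IEEEproof}
A scheme may ignore its last hash, so $d_{w+1}\leq d_w$. We claim that also
$d_w\leq m\,d_{mw}$ for all $m\geq1$.

By distributing its binary digits, one uniform hash can be expanded into
$m$ independent uniform hashes. Given $f$ with window length $mw$, define
$f'$ with window length $w$ as follows: expand each hash, apply $f$, and
return $\lfloor f/m\rfloor$. If $f'$ samples position $0$, then $f$ samples
one of the positions $0,\dots,m-1$ of the expanded sequence. Thus
$d(f')\leq m\,d(f)$, which proves the claim.

Now fix $w$, and for $n\geq1$ let $m=\lceil n/w\rceil$. Then
\[nd_n\geq n\,d_{mw}\geq\frac{n}{mw}\,wd_w.\]
Hence $\liminf_n nd_n\geq wd_w$ for every $w$. The supremum is at most $2$
because of winnowing, and the theorem follows.
\end{IEEEproof}

In much of the literature a scheme reads letters, not hashes. Let
$|\Sigma|=\sigma\geq2$. A \emph{$(w,k)$-scheme over $\Sigma$} is a map
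$\Sigma^{w+k-1}\to[w]$, applied to every window of a string of independent
uniform letters. Densities and forward schemes are defined as before. Let
$d_\sigma(w,k)$ be the least density of a $(w,k)$-scheme.

\begin{theorem}
\label{th:alphabet}
For all $k\geq1$ and $1\leq t\leq w$,
\[d_{w+k-1}\leq d_\sigma(w,k)\leq d_{w-t+1}+2w^2\sigma^{-t}.\]
Every forward $(w,k)$-scheme has density at least $2/(w+k)$. If $\sigma$ is
fixed and $k=o(w)$, then $w\,d_\sigma(w,k)\to\gamma$.
\end{theorem}

\begin{IEEEproof}
A uniform letter can be read off a uniform hash. So a $(w,k)$-scheme is
also a local scheme with window length $w+k-1$, with the same density and
backward frequency. This gives the first inequality and, by
Corollary~\ref{cor:forward}, the statement about forward schemes.

For the second inequality, let $f$ have window length $w-t+1$. Assign
independent uniform hashes to the words of $\Sigma^t$, and apply $f$ to the
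hashes of the first $w-t+1$ substrings of length $t$ in the window. Whether
position $0$ is sampled depends on fewer than $2w$ of these substrings. Any
two of them coincide with probability $\sigma^{-t}$, whether or not they
overlap. If they are all distinct, their hashes are independent, and $0$ is
sampled with probability $d(f)$. The expected density is therefore at most
$d(f)+2w^2\sigma^{-t}$, and some assignment of hashes does at least this
well.

The last statement follows from Theorem~\ref{th:limit} with
$t=\lceil4\log_\sigma w\rceil$.
\end{IEEEproof}

\section{Bounds on the Optimal Density}
\label{sec:bounds}

The results of \cite{SchWilAik03} say that $3/2\leq\gamma\leq2$. In this
section we show that both inequalities are strict.

\subsection{An Upper Bound on the Optimal Density}

The upper bound rests on the following theorem, which is proved in
Section~\ref{sec:scheme}.

\begin{theorem}
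\label{th:scheme}
There are numbers $s_w>1/3$, for $w\geq3$, with
\begin{equation}
\label{eq:slim}
\liminf_{w\to\infty}s_w\geq\frac13+\frac{7}{108e},
\end{equation}
such that the following holds. For every $w\geq3$ and $q\in(0,1)$, there is
a local scheme $f$ with $\beta(f)\leq\binom w2q^3$ and
\[d(f)\leq\frac{2}{w+1}
-\binom w2q^3\left(s_w(1-q)^{2w-4}-\frac13\right).\]
\end{theorem}

We first draw the consequence for a fixed window length.

\begin{theorem}
\label{th:fixed}
For every $w\geq3$ and every $p>0$,
\[d_w\leq d_w(p)<\frac{2}{w+1}.\]
Hence winnowing is optimal among local schemes if and only if $w\leq2$.
\end{theorem}

\begin{IEEEproof}
In Theorem~\ref{th:scheme}, take $q$ so small that $\binom w2q^3\leq p/w$
and $s_w(1-q)^{2w-4}>1/3$. For $w\leq2$ every scheme is forward, since
$S_0\leq1\leq S_1$, and Corollary~\ref{cor:forward} applies.
\end{IEEEproof}

The relative gain does not vanish as $w$ grows. For small $p$ it is at
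least proportional to $p$.

\begin{theorem}
\label{th:upper}
For $0<p\leq1/128000$,
\[\limsup_{w\to\infty}w\,d_w(p)\leq2-\frac{p}{160}.\]
In particular, $\gamma<2-4\cdot10^{-8}$.
\end{theorem}

\begin{IEEEproof}
Let $\theta=(2p)^{1/3}$, so that $\theta\leq1/40$, and apply
Theorem~\ref{th:scheme} with $q=\theta/w$. We have $\binom w2q^3\leq p/w$,
so the scheme is $p$-semiconstrained. As $w\to\infty$ we have
$w\binom w2q^3\to p$ and $(1-q)^{2w-4}\to e^{-2\theta}$. By
\eqref{eq:slim},
\[\limsup_{w\to\infty}w\,d_w(p)\leq
2-\frac p3\left(\Bigl(1+\frac{7}{36e}\Bigr)e^{-2\theta}-1\right).\]
Here $1+\frac7{36e}>1.0715$ and $e^{-2\theta}\geq e^{-1/20}>0.9512$. Their
product exceeds $1.0192$, and $0.0192/3>1/160$. The last claim follows by
taking $p=1/128000$.
\end{IEEEproof}

Combining these two theorems with Theorem~\ref{th:alphabet} separates local
from forward schemes over finite alphabets as well.

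\begin{corollary}
For every $w\geq3$ and all large enough $\sigma$,
\[d_\sigma(w,1)<\frac{2}{w+1},\]
while every forward $(w,1)$-scheme has density at least $2/(w+1)$. For
every fixed $\sigma\geq2$, if $k=o(w)$ and $w$ is large, then
\[d_\sigma(w,k)<\frac{2-4\cdot10^{-8}}{w},\]
while every forward $(w,k)$-scheme has density at least $(2-o(1))/w$.
\end{corollary}

\subsection{A Lower Bound on the Optimal Density}

By Lemma~\ref{lem:env}, a scheme with density well below $2/w$ is often
behind one of its earlier choices. We show that this forces sampled
positions which the argument of \cite{SchWilAik03} does not count.

\begin{theorem}
\label{th:lower}
We have $\gamma>1.5012$.
\end{theorem}

\begin{IEEEproof}
Let $6$ divide $w$, let $f$ be a local scheme of density $d$, and put
\[\delta=\max\Bigl\{0,\ \frac27-\frac{wd}{6}\Bigr\}.\]
Windows $0$ and $w$ are disjoint, so the offsets $I=S_0$ and $J=S_w-w$ are
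independent and identically distributed. Let $G$ be the number of points of
$\cP$ strictly between $S_0$ and $S_w$. By \eqref{eq:mean}, $wd=1+E[G]$.

Consider the events
\[B_1=\{S_0^+>S_0\},\qquad B_2=\{S_w^-<S_w\}.\]
By Lemma~\ref{lem:env} with $h=w/6$, each has probability at least
$\delta$. On $B_1$ there is a point of $\cP$ in $(S_0,w-1]$, and on $B_2$
there is one in $[w,S_w)$. Moreover, if $J>I$ then a whole window fits
strictly between $S_0$ and $S_w$, so $G\geq1$. Altogether,
\begin{equation}
\label{eq:G}
G\geq\ind{J>I}+\ind{J\leq I}\bigl(\mathbf{1}_{B_1}+\mathbf{1}_{B_2}\bigr).
\end{equation}

We bound the mean of each term. Since $\Pr[I=j]\leq\Pr[j\in\cP]=d$ for all
$j$, we have $\Pr[I=J]\leq d$. Thus $\Pr[J>I]\geq(1-d)/2$.

Let $F(j)=\Pr[J\leq j]$, and note that $\Pr[F(I)\leq u]\leq u$ for
$u\in[0,1]$. Both $B_1$ and $I$ are determined by the hashes $U_i$ with
$i<w$, so together they are independent of $J$. Hence
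\begin{align*}
\Pr[B_1,\ J\leq I]&=\int_0^1\Pr[B_1,\ F(I)>u]\,du\\
&\geq\int_0^\delta(\delta-u)\,du=\frac{\delta^2}{2}.
\end{align*}
Both $B_2$ and $J$ are determined by the hashes $U_i$ with $i\geq w$. The
same calculation, with $j\mapsto\Pr[I\geq j]$ in place of $F$, gives
$\Pr[B_2,\ J\leq I]\geq\delta^2/2$.

Substituting into \eqref{eq:G} yields $wd\geq3/2-d/2+\delta^2$. Letting $d$
approach $d_w$, and then letting $w\to\infty$, we obtain
\[\gamma\geq\frac32+
\Bigl(\max\Bigl\{0,\ \frac27-\frac\gamma6\Bigr\}\Bigr)^2.\]
If $\gamma\leq1.5012$, then $2/7-\gamma/6>0.0355$ and the right-hand side
exceeds $1.50126$, a contradiction.
\end{IEEEproof}

\section{Construction of a Semiconstrained Scheme}
\label{sec:scheme}

This section proves Theorem~\ref{th:scheme}. We single out the rare
positions with very small hashes, and we depart from winnowing only in
windows that contain at least two of them. After describing the scheme, we
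compute its behavior on a cycle, compare this with its behavior on a
string, and deduce the density.

\subsection{Preliminaries}

Fix $w\geq3$ and $q\in(0,1)$, and put $\nu=1-1/w$. Position $i$ is a
\emph{marker} if $U_i<q$, and a \emph{hint} if $U_i>1-(1-q)/w$. No position
is both. Given that a position is not a marker, it is a hint with
probability $1-\nu$.

An \emph{arc} is a run, possibly empty, of consecutive positions that are
not markers. It is \emph{hinted} if it contains a hint, and \emph{clear}
otherwise.

Suppose a window contains exactly two markers $x<y$. They cut the rest of
the window into a \emph{left}, a \emph{middle}, and a \emph{right} arc,
whose lengths $\ell,m,r$ satisfy $\ell+m+r=w-2$. We call the window
\emph{ripe} if
\begin{equation}
\label{eq:ripe}
r>\min\{\ell,m\},\quad\text{or}\quad r=m\text{ and }U_y<U_x.
\end{equation}

Fix $m$, $U_x$, and $U_y$. If \eqref{eq:ripe} holds for $(\ell,r)$, then it
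holds for $(\ell-1,r+1)$. Let $T=T(m,U_x,U_y)$ be the least
$r\in\{0,\dots,w-2-m\}$ for which it holds, with $T=\infty$ if there is
none. The window is then ripe if and only if $r\geq T$.

\subsection{The Scheme}

The scheme $f$ treats a window according to its number of markers.

\textbf{No marker:} Choose the leftmost smallest hash, as winnowing does.

\textbf{One marker, or at least three:} Choose the leftmost marker.

\textbf{Two markers $x<y$:} Choose one of them according to
Table~\ref{tab:rule}.

\begin{table}[ht]
\caption{The choice in a window with exactly two markers $x<y$}
\label{tab:rule}
\centering
\begin{tabular}{|c|c|p{4.3cm}|}
\hline
Left arc & Middle arc & Choice\\
\hline\hline
hinted & clear & $x$\\
\hline
clear & hinted & $y$\\
\hline
hinted & hinted & $y$ if the window is ripe, otherwise $x$\\
\hline
clear & clear & $y$ if the window is ripe and the first $T$ positions of
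the right arc contain no hint, otherwise $x$\\
\hline
\end{tabular}
\end{table}

For a window $W$ with two markers, we write $D(W)=\Lf$ if the left marker
is chosen and $D(W)=\Rt$ if the right one is. A hint in the left arc favors
$\Lf$, and so does an early hint in the right arc. This is the source of
the negative correlation mentioned in the introduction.

\subsection{Analysis}

We begin with the backward frequency.

\begin{lemma}
\label{lem:mono}
Suppose windows $t$ and $t+1$ contain the same two markers $x<y$, and no
others. If $S_t=y$, then $S_{t+1}=y$.
\end{lemma}

\begin{IEEEproof}
In passing from $t$ to $t+1$, the left arc loses its first position and the
right arc gains a last position. The middle arc and $T$ do not change. So a
clear left arc stays clear, and a ripe window stays ripe.

If window $t$ chooses $y$ by the second or the fourth row of
Table~\ref{tab:rule}, then window $t+1$ does so by the same row. If window
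$t$ chooses $y$ by the third row, then window $t+1$ does so by the second
or the third.
\end{IEEEproof}

\begin{lemma}
\label{lem:back}
We have $\beta(f)\leq\binom w2q^3$.
\end{lemma}

\begin{IEEEproof}
Suppose $S_1<S_0$. Then both positions lie in both windows. If one of them
is not a marker, then the window choosing it has no marker, so neither
position is a marker and neither window has one. This is impossible because
winnowing is forward. Hence both are markers.

Window $0$ does not choose its leftmost marker, so $S_1$ and $S_0$ are its
only markers. By Lemma~\ref{lem:mono}, window $1$ has another marker, which
must be position $w$. Thus $w$ is a marker and window $0$ has two markers,
an event of probability at most $\binom w2q^3$.
\end{IEEEproof}

We now define $s_w$. Let $(a,b,c)$ be uniform among the $\binom w2$ triples
of nonnegative integers with sum $w-2$. Given this triple, take the
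following independent variables:
\begin{itemize}
\item marker hashes $X,Y,Z$, uniform on $[0,q)$;
\item arcs $A,B,C,C'$ of lengths $a,b,c,c$, with entries uniform on
$[q,1]$.
\end{itemize}
Writing concatenation as juxtaposition, set
\begin{equation}
\label{eq:defs}
s_w=\Pr\bigl[D(C'XAYB)=\Lf,\ D(AYBZC)=\Rt\bigr].
\end{equation}
The two windows in \eqref{eq:defs} are the first and the last of the string
$C'XAYBZC$ that contain exactly these pairs of markers. The event says that
neither chooses $Y$.

If $C'$ is replaced by $C$, the string closes up into the cycle $XAYBZC$ of
length $w+1$. Its windows with two markers are
\begin{align*}
W_0&=CXAYB,\\
W_1&=AYBZC,\\
W_2&=BZCXA.
\end{align*}

\begin{lemma}
\label{lem:closed}
We have $\Pr[D(W_0)=\Lf,\ D(W_1)=\Rt]=1/3$.
\end{lemma}

\begin{IEEEproof}
The arc lengths $(\ell,m,r)$ of the three windows are the three rotations
of $(a,b,c)$. We first show that, almost surely, some of these windows is
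ripe and some is not.

If $a=b=c$, the windows are ripe exactly when $Y<X$, $Z<Y$, and $X<Z$,
respectively. For distinct $X,Y,Z$, these can neither all hold nor all
fail. Suppose the lengths are not all equal. A window whose right arc is a
longest one is ripe. Also, some shortest arc is cyclically preceded by a
strictly longer one. The window in which it is the right arc has
$r\leq\ell$ and $r<m$, so it is not ripe.

Next, $D(W_0),D(W_1),D(W_2)$ are almost surely not all equal. If $A,B,C$
are all hinted or all clear, then $D(W_i)=\Rt$ exactly when $W_i$ is ripe,
and we are done. Otherwise, going around the cycle, some hinted arc is
followed by a clear one and some clear arc by a hinted one. Then one window
falls under the first row of Table~\ref{tab:rule} and another under the
second.

A nonconstant cyclic word of length $3$ over $\{\Lf,\Rt\}$ contains
$\Lf\Rt$ exactly once. So exactly one $i$ modulo $3$ has $D(W_i)=\Lf$ and
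$D(W_{i+1})=\Rt$. The joint distribution is invariant under the rotation
$(X,A)\to(Y,B)\to(Z,C)\to(X,A)$, which sends $W_i$ to $W_{i+1}$. Hence the
three values of $i$ are equally likely.
\end{IEEEproof}

The next lemma measures the gain from opening the cycle. Let
$T_1=T(b,Y,Z)$, and let $\mathcal{R}$ be the event that both $W_0$ and
$W_1$ are ripe. Both are determined by $a,b,c,X,Y,Z$, and on $\mathcal{R}$
we have $T_1\leq c$.

\begin{lemma}
\label{lem:open}
We have
\begin{equation}
\label{eq:open}
s_w=\frac13+\nu^{w-2}\,
E\bigl[(1-\nu^{T_1})\mathbf{1}_{\mathcal{R}}\bigr].
\end{equation}
In particular, $s_w$ does not depend on $q$, and $s_w>1/3$.
\end{lemma}

\begin{IEEEproof}
Condition on everything except the entries of $C$ and $C'$. We compare the
conditional probability of the event in \eqref{eq:defs} with that of the
event in Lemma~\ref{lem:closed}. They are equal whenever one of the two
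decisions does not depend on the remaining randomness. This happens in
three cases.
\begin{enumerate}
\item If $A$ or $B$ is hinted, then $D(W_1)$ is given by one of the first
three rows of Table~\ref{tab:rule}, and these ignore the entries of $C$.
\item If $A$ and $B$ are clear and $W_1$ is not ripe, then $D(W_1)=\Lf$.
\item If $A$ and $B$ are clear and $W_0$ is not ripe, then
$D(C'XAYB)=D(W_0)=\Lf$.
\end{enumerate}

In the remaining case, $A$ and $B$ are clear and $\mathcal{R}$ holds. Then
$D(C'XAYB)=\Lf$ if and only if $C'$ is hinted, and similarly $D(W_0)=\Lf$
if and only if $C$ is hinted. Also, $D(W_1)=\Rt$ if and only if the first
$T_1$ positions of $C$ contain no hint. The conditional probability is
therefore $(1-\nu^c)\nu^{T_1}$ on the string and $\nu^{T_1}-\nu^c$ on the
cycle. The difference is $\nu^c(1-\nu^{T_1})$.

Given $a,b,c,X,Y,Z$, both $A$ and $B$ are clear with probability
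$\nu^{a+b}$. Since $a+b+c=w-2$, Lemma~\ref{lem:closed} gives
\eqref{eq:open}.

Finally, with positive probability $(a,b,c)=(0,0,w-2)$ and $Y$ is the
smallest of $X,Y,Z$. In this case $\mathcal{R}$ holds and $T_1=1$, so the
expectation in \eqref{eq:open} is positive.
\end{IEEEproof}

\begin{example}
Let $w=3$, so that a nonmarker is a hint with probability $\mu=1/3$. A
direct check of Table~\ref{tab:rule} shows that the event in
\eqref{eq:defs} has probability $(1-\mu)/2$ when $a=1$, and $\mu/2$ when
$b=1$. When $c=1$, its probability is
\begin{itemize}
\item $1$ if $Y$ is the largest of $X,Y,Z$;
\item $\mu$ if $X>Y>Z$;
\item $1-\mu$ if $X<Y<Z$;
\item $\mu(1-\mu)$ if $Y$ is the smallest.
\end{itemize}
The last value would be $0$ on the cycle. Averaging gives
\[s_3=\frac13+\frac{\mu(1-\mu)}{9}=\frac13+\frac{2}{81},\]
in agreement with \eqref{eq:open}.
\end{example}

It remains to turn the gain in $s_w$ into a gain in density.

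\begin{IEEEproof}[Proof of Theorem~\ref{th:scheme}]
Lemmas~\ref{lem:back} and \ref{lem:open} give the bound on $\beta(f)$ and
the inequality $s_w>1/3$. The estimate \eqref{eq:slim} is derived from
\eqref{eq:open} in the appendix.

Let $\cP$ and $\cP'$ be the samples of $f$ and of winnowing on the same
hashes. The two schemes agree on windows without markers, and both choose a
marker in all other windows. So $\cP$ and $\cP'$ contain the same
nonmarkers, and
\begin{align}
d(f)-\frac2{w+1}={}&\Pr[U_0<q,\ 0\notin\cP']\nonumber\\
&-\Pr[U_0<q,\ 0\notin\cP].\label{eq:diff}
\end{align}

Call a pair $(x,z)$ \emph{close} if $x<0<z$ and $z-x\leq w$. The formulas
\[a=-x-1,\qquad b=z-1,\qquad c=w-(z-x)\]
give a bijection between the close pairs and the $\binom w2$ triples
$(a,b,c)$.

If $0\notin\cP'$, then almost surely some close pair has $U_x,U_z<U_0$.
Indeed, otherwise a window containing $0$ would fit between the nearest
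smaller hashes on the two sides. For a given pair, the event
$U_x,U_z<U_0<q$ has probability $q^3/3$. Therefore
\begin{equation}
\label{eq:win}
\Pr[U_0<q,\ 0\notin\cP']\leq\binom w2\frac{q^3}{3}.
\end{equation}

For a close pair, let $E_{x,z}$ be the event that $x,0,z$ are the only
markers among the positions $-(w-1),\dots,w-1$. These events are disjoint,
and each has probability $q^3(1-q)^{2w-4}$. On $E_{x,z}$, a window $t$ that
contains $0$ is of one of three kinds.
\begin{enumerate}
\item If $t\leq z-w$, its markers are $x$ and $0$. By Lemma~\ref{lem:mono},
it chooses $x$ provided that window $z-w$ does.
\item If $z-w<t\leq x$, it has three markers and chooses $x$.
\item If $t>x$, its markers are $0$ and $z$. By Lemma~\ref{lem:mono}, it
chooses $z$ provided that window $x+1$ does.
\end{enumerate}
Thus $0\notin\cP$ whenever window $z-w$ chooses $x$ and window $x+1$
chooses $z$.

Given $E_{x,z}$, these two windows are jointly distributed as $C'XAYB$ and
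$AYBZC$ for the corresponding triple $(a,b,c)$. Here $C'$ occupies the
positions $z-w,\dots,x-1$, and $C$ occupies $z+1,\dots,x+w$. Summing over
the close pairs and using \eqref{eq:defs},
\begin{equation}
\label{eq:ours}
\Pr[U_0<q,\ 0\notin\cP]\geq\binom w2q^3(1-q)^{2w-4}s_w.
\end{equation}
Substituting \eqref{eq:win} and \eqref{eq:ours} into \eqref{eq:diff} gives
the bound on $d(f)$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We relaxed the ban on backward steps to a bound on their frequency, and
found that any such relaxation makes it possible to beat winnowing. This
holds for every window length $w\geq3$, and by a constant factor in the
limit. We also showed that the optimal density is $(\gamma+o(1))/w$ over
every alphabet, with $\gamma$ strictly between the classical values $3/2$
and $2$.

The value of $\gamma$ remains unknown. We have not optimized the constants,
and the gain we prove is too small to matter in practice. It would also be
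interesting to know whether local schemes beat forward ones when $k$ is
proportional to $w$.

\section{Appendix}

We derive \eqref{eq:slim} from \eqref{eq:open}. If $a<b$ and $a<c$, then
$\mathcal{R}$ holds by \eqref{eq:ripe}. A ripe window with middle length
$b$ has $r\geq b$ or $r>\ell=w-2-b-r$. Hence
\[T_1\geq\min\Bigl\{b,\ \frac{w-2-b}{2}\Bigr\}.\]

As $w\to\infty$, the vector $(a,b,c)/w$ converges in distribution to a
uniform point $(a_*,b_*,c_*)$ of the simplex $a_*+b_*+c_*=1$. Also,
$\nu^{wu}\to e^{-u}$ uniformly for $u\in[0,1]$. Put
$\tau=\min\{b_*,(1-b_*)/2\}$, and let $\mathcal{A}$ be the event that $a_*$
is the smallest coordinate. It has probability $1/3$, and its boundary has
probability $0$. By \eqref{eq:open},
\begin{equation}
\label{eq:app}
\liminf_{w\to\infty}s_w\geq
\frac13+\frac1{3e}\,E\bigl[1-e^{-\tau}\,\big|\,\mathcal{A}\bigr].
\end{equation}

Given $\mathcal{A}$, the point is uniform in the triangle with vertices
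$(0,0,1)$, $(\frac13,\frac13,\frac13)$, and $(0,1,0)$. So $b_*$ has density
$6u$ on $[0,\frac13]$ and $3(1-u)$ on $[\frac13,1]$. For
$0\leq u\leq\frac13$, we have $\tau\leq u$ exactly when $b_*\leq u$ or
$b_*\geq1-2u$. Hence
\[\Pr[\tau\leq u\mid\mathcal{A}]=3u^2+6u^2=9u^2.\]
It follows that $E[\tau\mid\mathcal{A}]=2/9$ and
$E[\tau^2\mid\mathcal{A}]=1/18$. Since $1-e^{-\tau}\geq\tau-\tau^2/2$, the
conditional expectation in \eqref{eq:app} is at least $2/9-1/36=7/36$. This
proves \eqref{eq:slim}.

\end{document}
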